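\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\bu}{\mathbf u}
\newcommand{\DD}{\mathcal D}

\title{Large and moderate deviations for the strong components\\
of sparse random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle, with an explicit action functional,
for the joint distribution of the number of strong components and of the
sizes of the giant strong components of the sparse random digraph. It
yields both tails of the size of the largest strong component, for every
mean degree. Near the critical point we prove a moderate deviation
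principle for the component sizes. In particular, at $p=1/n$ a strong
component with at least $k$ vertices exists with probability
$\exp\bigl(-(4\sqrt6/9-1+o(1))k^{3/2}n^{-1/2}\bigr)$ whenever
$n^{1/3}(\log n)^{2/3}\ll k\ll n$. The proofs treat topological sorting
as a queue in which the strong components arrive as batches.
\end{abstract}

\section{Introduction}

The random digraph $\DD(n,p)$ has $n$ labelled vertices and contains each
of the $n(n-1)$ possible arcs independently with probability $p$. Its
strong components are the classes of mutually reachable vertices. We
consider the sparse case $np\to c>0$, and call a strong component giant if
its size is of order $n$. Karp (1990) and {\L}uczak (1990) showed that,
with probability tending to $1$, there is no giant for $c<1$ and exactly
one for $c>1$. It has about $\beta^2n$ vertices, where $\beta>0$ solves
$1-\beta=e^{-c\beta}$. Pittel and Poole (2016) proved a central limit
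theorem for its size. In the critical window $np=1+O(n^{-1/3})$ the
largest strong components have sizes of order $n^{1/3}$, see {\L}uczak and
Seierstad (2009) and, for the scaling limit, Goldschmidt and Stephenson
(2023). Our aim is to find the probabilities of atypical component sizes.

For undirected graphs this question has been answered. O'Connell (1998)
proved a large deviation principle (LDP) for the largest component.
Puhalskii (2005) obtained the joint LDP for the number of components and
the sizes of all giants, and the moderate deviations of the critical
graph. Later work includes Andreis, K\"onig and Patterson (2021), Bhamidi,
Budhiraja, Dupuis and Wu (2022), Andreis, Bet and Phalempin (2023) and Sun
(2023). To our knowledge, the corresponding problems for strong components
have remained open. The closest results are the following.
P\'erez-Gim\'enez and Wormald (2013) and Pittel (2013) count strongly
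connected digraphs, which settles the event that a single component
contains every vertex. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina
and Wagner (2024) find precise asymptotics for the probability that
$\DD(n,p)$ is acyclic, and for other families whose components have
bounded excess. Coulson (2022) shows that in the critical window a strong
component larger than $An^{1/3}$ has probability at most
$\exp(-\eta A^{3/2}+O(A))$ for some $\eta>0$.

We obtain the joint LDP for the number of strong components and the sizes
of all giants, for every $c>0$. We also obtain the moderate deviations
near $c=1$ at all scales $k$ with $n^{1/3}(\log n)^{2/3}\ll k\ll n$. The
logarithm comes from polynomial error factors, and we do not treat smaller
scales.

The guiding idea is that of Puhalskii (2005): encode the graph by a
state-dependent queue, and identify the large components through its busy
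periods. The queue used there explores forward from a vertex. In a digraph
it sees reachable sets but not strong components. We use instead the
topological sorting algorithm of Kahn (1962), run on the strong
components. A component joins the queue, as a batch, once all its outside
in-neighbours have been served. In the dominant configurations each giant
then starts a busy period of its own. An exponential supersolution of the
queue equation gives the upper bounds, and a ballot estimate for one busy
period gives the lower bounds. The estimates are precise enough to serve
for both large and moderate deviations. Two further ideas are borrowed.
The normalisation in \eqref{eq:rec} is that of the generating functions of
Robinson (1973) and Gessel (1996). The reduction to giants of equal size
follows O'Connell (1998) and Puhalskii (2005).

Section~\ref{s:main} derives the queue equation and states the results.
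Section~\ref{s:prel} contains auxiliary lemmas and Section~\ref{s:queue}
the two basic estimates. Section~\ref{s:ld} proves the LDP and
Section~\ref{s:crit} deals with the critical digraph.

\section{The model equations and main results}\label{s:main}

Put $q=1-p$, $\rho=-\log q$ and $c_n=\rho n$, so that $c_n=np+O(1/n)$. Let
$s_k$ be the probability that $\DD(k,p)$ is strongly connected, and let
\[
 \hat s_k=s_k\,q^{-\binom k2}/k!,\qquad \hat s_1=1 .
\]
Given weights $w_k\ge0$, let $w(D)$ be the product of the $w_{|C|}$ over
the strong components $C$ of a digraph $D$.

Take $D=\DD(v,p)$ and $r$ further vertices, said to be \emph{waiting}.
Each waiting vertex sends an arc to each vertex of $D$ independently with
probability $p$. Define
\[
 A_v(r)=\EE\bigl[w(D);\ \text{every vertex of $D$ is reachable from a
 waiting vertex}\bigr].
\]
Thus $A_0(r)=1$, $A_v(0)=0$ for $v\ge1$, and $A_v(r)\to\EE w(D)$ as
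$r\to\infty$. Call a strong component \emph{initial} if it receives no arc
from the rest of $D$. The event above says that every initial component
receives an arc from a waiting vertex.

One step of the queue serves, that is deletes, a waiting vertex. The
initial components that receive no arc from the other $r-1$ waiting
vertices are \emph{released}: their vertices leave $D$ and begin to wait.
Fix disjoint sets $C_1,\dots,C_l$ of sizes $k_1,\dots,k_l$ and total size
$j$. The reachability event occurs with exactly these sets released if and
only if two conditions hold.
\begin{enumerate}
\item[(i)] Each $C_h$ is strongly connected, receives an arc from the
served vertex, and receives no other arc from outside.
\item[(ii)] Every initial component of $D\setminus\bigcup C_h$ receives an
arc from one of the $r-1+j$ vertices now waiting.
\end{enumerate}
Condition (i) concerns arcs with heads in $\bigcup C_h$, and (ii) concerns
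the other arcs. Hence, for $r\ge1$,
\[
 A_v(r)=\sum_{\{C_1,\dots,C_l\}}A_{v-j}(r-1+j)
 \prod_{h=1}^l w_{k_h}s_{k_h}(1-q^{k_h})\,q^{k_h(v-k_h+r-1)} .
\]
Let $\hat A_v(r)=A_v(r)q^{-\binom v2}/v!$, and $\hat A_v=0$ for $v<0$. We
have
\[
 \sum_hk_h(v-k_h)-\binom v2+\binom{v-j}2
 =\sum_{h<h'}k_hk_{h'}-\sum_h\binom{k_h}2 .
\]
Dropping the factor $q^{\sum_{h<h'}k_hk_{h'}}\le1$ gives
\begin{equation}\label{eq:rec}
 \hat A_v(r)\le\sum_{l\ge0}\frac1{l!}\sum_{k_1,\dots,k_l\ge1}
 \hat A_{v-j}(r-1+j)\prod_{h=1}^l
 w_{k_h}\hat s_{k_h}(1-q^{k_h})\,q^{k_h(r-1)} .
\end{equation}

We now introduce the functions that make up the action functional. For
$x\ge0$ and $t\in(0,1]$ define $\vartheta=\vartheta(x)\ge0$ and
$t_x\in(0,t]$ by
\[
 \vartheta(1-e^{-\vartheta})=x,\qquad t_xe^{-t_x}=te^{-t-x}.
\]
With $y=t-t_x$ and $\gamma(0)=0$, put
\begin{align}
 \gamma(x)&=x-x\log x-\frac{x^2}2+2x\log(e^\vartheta-1)-\vartheta^2,\notag\\
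 g(x,t)&=\gamma(x)+x(\log t-t)+y(1-t)+\frac{y^2}2,\label{eq:g}\\
 b(c,t)&=c(t-\log t-1+\log c)+t-\frac{t^2+c^2}2,\label{eq:b}\\
 \mu(x,t)&=x+y=\log(t/t_x).\notag
\end{align}

Let $\alpha^n$ be the number of strong components of $\DD(n,p)$, and let
$U^n=(U^n_1,U^n_2,\dots)$ list their sizes in non-increasing order,
followed by zeros. Let $\mathbb S$ be the set of non-increasing sequences
$\bu=(u_1,u_2,\dots)$ of non-negative reals, with the product topology.
Write $|\bu|=\sum_iu_i$, and let $\mathbb S_1$ be the compact subset where
$|\bu|\le1$. Random elements $X_n$ obey the LDP for scale $a_n$ with
action functional $I$ if $I$ has compact level sets,
$\limsup a_n^{-1}\log\PP(X_n\in F)\le-\inf_FI$ for closed $F$, and
$\liminf a_n^{-1}\log\PP(X_n\in O)\ge-\inf_OI$ for open $O$.

\begin{theorem}\label{t:ld}
Let $np\to c>0$. Then $(\alpha^n/n,U^n/n)$ obeys the LDP in
$[0,1]\times\mathbb S_1$ for scale $n$ with action functional
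\begin{equation}\label{eq:I}
 I_c(a,\bu)=-\frac1c\inf_{0<t<1}\Bigl(b(c,t)+\sum_{i=1}^\infty g(cu_i,t)
 +c(1-a-|\bu|)\log t\Bigr)
\end{equation}
if $a+|\bu|\le1$, and $I_c(a,\bu)=\infty$ otherwise.
\end{theorem}

\begin{corollary}\label{c:ld}
Let $np\to c>0$. The following LDPs hold for scale $n$.
\begin{enumerate}
\item The sequence $U^n/n$ has action functional
$I^U_c(\bu)=I_c(1-|\bu|,\bu)$.
\item The sequence $\alpha^n/n$ has action functional
$I^\alpha_c(a)=I^U_c(1-a,0,0,\dots)$.
\item The sequence $U^n_1/n$ has action functional $I^1_c$, where
$I^1_c(0)=(c-1/c)/2-\log c$ for $c>1$, $I^1_c(0)=0$ for $c\le1$, and for
$u>0$
\[
 I^1_c(u)=\min_{u\le\sigma\le1}
 I^U_c\bigl(\underbrace{u,\dots,u}_{\lfloor\sigma/u\rfloor},
 \sigma-u\lfloor\sigma/u\rfloor,0,\dots\bigr).
\]
Let $u_c=(c-2+e^{1-c})/c$ for $c>1$ and $u_c=0$ for $c\le1$. If
$u\ge u_c$, then $(u,0,0,\dots)$ is the only minimiser of $I^U_c$ among
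the sequences with first entry $u$. If $0<u<u_c$, then every minimiser has
a positive second entry.
\end{enumerate}
\end{corollary}

For the critical digraph put
\[
 f(u,\tau)=\frac{(\tau^2+2u)^{3/2}-\tau^3}3-u^{3/2},\qquad
 h_\theta(\tau)=\frac{\theta^3}6-\frac{\theta\tau^2}2-\frac{\tau^3}3 .
\]

\begin{theorem}\label{t:md}
Let $\delta=\delta_n\to0$, $n\delta^3/\log n\to\infty$ and
$(np-1)/\delta\to\theta\in\mathbb R$. Then $U^n/(n\delta^2)$ obeys the LDP
in $\mathbb S$ for scale $n\delta^3$ with action functional
\[
 J_\theta(\bu)=\sup_{\tau>0}\Bigl(h_\theta(\tau)
 +\sum_{i=1}^\infty f(u_i,\tau)\Bigr)
\]
if $|\bu|<\infty$, and $J_\theta(\bu)=\infty$ otherwise.
\end{theorem}

\begin{corollary}\label{c:md}
Under the same hypotheses, $U^n_1/(n\delta^2)$ obeys the LDP for scale
$n\delta^3$ with action functional
$J^1_\theta(u)=\inf\{J_\theta(\bu):u_1=u\}$. With
$\theta^+=\max(\theta,0)$, we have $J^1_\theta(0)=(\theta^+)^3/6$ and
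\begin{equation}\label{eq:J1}
 J^1_\theta(u)=\frac2{27}\bigl((\theta^2+6u)^{3/2}+\theta^3\bigr)
 -\frac{\theta u}3-u^{3/2}\qquad\text{for }u\ge(\theta^+)^2/2 .
\end{equation}
In particular, if $n^{1/3}(\log n)^{2/3}\ll k\ll n$ and
$np-1=o(\sqrt{k/n})$, then
\[
 \log\PP(U^n_1\ge k)\sim-\Bigl(\frac{4\sqrt6}9-1\Bigr)\frac{k^{3/2}}{\sqrt n}.
\]
\end{corollary}

A few comments are in order. When $a=1-|\bu|$, the infimum in \eqref{eq:I}
is governed by the \emph{balance equation}
\begin{equation}\label{eq:bal}
 t+\sum_i\mu(x_i,t)=c,\qquad x_i=cu_i .
\end{equation}
In the configurations that give the lower bound, the busy period of the
$i$th giant serves $n\mu(x_i,t)/c$ vertices, and $nt/c$ vertices are
reachable from no giant. If $1+\sum_i\mu(x_i,1)<c$, then the busy periods
cannot absorb enough vertices, the infimum is the value at $t=1$, and the
giants contribute additively.

For $c>1$ the functional $I_c$ vanishes at
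$(1-\beta^2,(\beta^2,0,\dots))$, with $t=c(1-\beta)$. For $\theta>0$ the
right side of \eqref{eq:J1} vanishes at $4\theta^2$. These values agree
with the laws of large numbers of Karp, {\L}uczak and Seierstad. The
number $I^1_c(0)$ is the exponent that Dovgal et al.\ obtain for
acyclicity. So, on the exponential scale, excluding a giant is as costly
as excluding all cycles. Part 2 of Corollary~\ref{c:ld} shows that a
single giant is an optimal way to produce any prescribed proportion
$a<1$ of components. In undirected graphs, by contrast, the giant breaks
up abruptly under such conditioning when $c>2$, see Puhalskii (2005).

\section{Technical preliminaries}\label{s:prel}

From now on $c_n$ stays in a compact subset of $(0,\infty)$. Constants
implied by $O(\cdot)$ may depend on this subset.

We shall use a standard criterion (Dembo and Zeitouni 1998, Theorem 4.1.11
and Lemma 1.2.18). Suppose that for every point $\xi$
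\begin{equation}\label{eq:loc}
 \inf_O\limsup_{n\to\infty}\frac{\log\PP(X_n\in O)}{a_n}\le-I(\xi)\le
 \inf_O\liminf_{n\to\infty}\frac{\log\PP(X_n\in O)}{a_n},
\end{equation}
where $O$ ranges over the neighbourhoods of $\xi$. Then the large
deviation lower bound holds for open sets and the upper bound holds for
compact sets. If the $X_n$ are also exponentially tight, they obey the
LDP.

Let $\kappa(x)=\log\bigl(e^\vartheta(e^\vartheta-1)/\vartheta\bigr)$, with
$\kappa(0)=0$. The point $\vartheta(x)$ maximises the concave function
$\vartheta\mapsto2x\log(e^\vartheta-1)-\vartheta^2$. Denote the maximum by
$M(x)$. It follows that $\gamma'(x)=\kappa(x)-x$. Also
$\partial_xt_x=-t_x/(1-t_x)$, which gives
\begin{equation}\label{eq:int}
 \int_0^xt_s\,ds=y(1-t)+\frac{y^2}2,\qquad
 g(x,t)=\int_0^x\bigl(\kappa(s)+\log t_s\bigr)\,ds .
\end{equation}

\begin{lemma}\label{l:fun}
\begin{enumerate}
\item The functions $t_x$ and $\mu(x,t)$ are non-decreasing in $t$, and
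\[
 \partial_t\Bigl(b(c,t)+\sum_{i=1}^mg(x_i,t)\Bigr)
 =\frac{1-t}t\Bigl(t+\sum_{i=1}^m\mu(x_i,t)-c\Bigr).
\]
\item The function $g(\cdot,t)$ is strictly convex, with $g(0,t)=0$ and
$\partial_xg(0,t)=\log t$.
\item Let $\delta\to0$, $c=1+\theta\delta$, $t=1-\tau\delta$ and
$x=u\delta^2$. Uniformly over bounded $\theta$, $\tau\ge0$ and $u\ge0$,
\begin{gather*}
 b(c,t)=-\delta^3\bigl(h_\theta(\tau)+o(1)\bigr),\qquad
 g(x,t)=-\delta^3\bigl(f(u,\tau)+o(1)\bigr),\\
 \mu(x,t)=\delta\bigl(\sqrt{\tau^2+2u}-\tau+o(1)\bigr).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $x>0$ we have $\partial_tt_x=(1/t-1)/(1/t_x-1)\in[0,1]$. Since $t_s$
is a function of $\log t-t-s$, we also have
$\partial_t\log t_s=-(1/t-1)\partial_s\log t_s$. By \eqref{eq:int},
$\partial_tg=(1/t-1)\mu$. Part 1 follows, because
$\partial_tb=(1-t)(t-c)/t$.

For part 2 write $X(\vartheta)=\vartheta(1-e^{-\vartheta})$ and
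$R=2X'/3\in[0,1)$. As $1/(1-e^{-\vartheta})-1/\vartheta\ge1/2$,
\[
 \partial_x^2g=\frac{1+1/(1-e^{-\vartheta})-1/\vartheta}{X'(\vartheta)}
 -\frac1{1-t_x}\ge\frac1R-\frac1{1-t_x}.
\]
The function $\psi(r)=-\log(1-r)-r$ is increasing, and
\begin{equation}\label{eq:psi}
 \psi(1-t_x)=\psi(1-t)+x .
\end{equation}
So it suffices to show that $\psi(R)<X$ for $\vartheta>0$. Both sides
vanish at $\vartheta=0$. The derivative of $\psi(R)$ is
$\frac49X'X''/(1-R)$. It is smaller than $X'$, because
$\frac49X''+R=\frac23+\frac29(1+\vartheta)e^{-\vartheta}<1$.

For part 3, \eqref{eq:psi} gives
$1-t_x=\delta(\sqrt{\tau^2+2u}+o(1))$. Also
$\kappa(s)=\frac32\sqrt s+O(s)$. Now use \eqref{eq:int} and
$b(c,t)=\int_c^t(1-s)(s-c)s^{-1}\,ds$.
\end{proof}

The next lemma uses the following consequence of the asymptotic formula of
P\'erez-Gim\'enez and Wormald (2013). If $j-k\to\infty$ and $j=O(k)$, then
the number of strongly connected loop-free digraphs with $k$ labelled
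vertices and $j$ arcs equals
\begin{equation}\label{eq:pgw}
 j!\,(e^{\zeta}-1)^{2k}\zeta^{-2j}\,k^{O(1)},\qquad
 \text{where }\ \frac{\zeta}{1-e^{-\zeta}}=\frac jk .
\end{equation}

\begin{lemma}\label{l:sk}
Uniformly over $2\le k\le n$,
\[
 \log\hat s_k\le\gamma(\rho k)/\rho+k\log\rho+O(\log n).
\]
If $k^3/n\to\infty$, then this holds with equality.
\end{lemma}

\begin{proof}
Put $x=\rho k$. By Stirling's formula, we have to compare $\log s_k$ with
$(M(x)-x^2)/\rho$.

Let $d_j$ be the coefficient of $\vartheta^j$ in $(e^\vartheta-1)^k$. The
tails of the arcs of a strongly connected digraph cover all vertices, and
so do the heads. Hence there are at most $(j!\,d_j)^2/j!$ such digraphs
with $j$ arcs. With $p'=p/q$,
\begin{align*}
 s_kq^{-k(k-1)}&\le\sum_jp'^{\,j}j!\,d_j^2
 =\int_0^\infty e^{-r}\sum_jd_j^2(p'r)^j\,dr\\
 &\le\int_0^\infty e^{-r}\bigl(e^{\sqrt{p'r}}-1\bigr)^{2k}dr
 =\int_0^\infty\frac{2\vartheta}{p'}\,e^{F(\vartheta)}\,d\vartheta,
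\end{align*}
where $F(\vartheta)=2k\log(e^\vartheta-1)-\vartheta^2/p'$. We have
$F''\le-2/p'$, the maximiser of $F$ is bounded, and $1/p'=1/\rho+O(1)$. So
the last integral is at most $e^{M(x)/\rho}n^{O(1)}$. This proves the
upper bound.

For the lower bound let $j_*=\vartheta(x)^2/\rho$ and $j=\lceil
j_*\rceil$. Then $j_*/k=\vartheta/(1-e^{-\vartheta})$, so
$j-k\ge k\vartheta/2\ge k\sqrt x/2\to\infty$. By \eqref{eq:pgw},
$\log s_k\ge E(j)-x^2/\rho-O(\log n)$, where
\[
 E(j)=j\log(j\rho/e)+2\min_{\zeta>0}\bigl(k\log(e^\zeta-1)-j\log\zeta\bigr).
\]
Here $E(j_*)=M(x)/\rho$. On $[j_*,j_*+1]$ the derivative
$E'(j)=\log(j\rho/\zeta^2)$, with $\zeta$ the minimiser, is $O(\log n)$.
\end{proof}

For small components a polynomial loss would be too much. We control them
by comparison with a subcritical digraph.

\begin{lemma}\label{l:small}
If $0<\lambda<1$ and $\rho K\le(1-\lambda)^2/20$, then
\[
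 \sum_{2\le k\le K}k\,\hat s_k\,(\lambda/p)^k\le\frac{8\lambda}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
We may assume that $K\ge2$. Let $\xi=(1+\lambda)/2$ and
$N=\lfloor\xi/p\rfloor$. The expected number of vertices of $\DD(N,p)$
that lie on cycles is at most $\sum_{i\ge2}\xi^i\le2/(1-\lambda)$.

Fix a set $C$ of $k$ vertices, and let $\Gamma$ be the number of other
vertices reachable from it. Then $\Gamma$ depends only on arcs with heads
outside $C$, and $\EE\Gamma\le k\sum_{i\ge1}\xi^i\le2k/(1-\lambda)$. By
Jensen's inequality, $C$ is a strong component with probability
$s_k\,\EE q^{k\Gamma}\ge s_kq^{2k^2/(1-\lambda)}$. Using
$\binom Nk\ge(N-K)^k/k!$, we get
\[
 \sum_{2\le k\le K}k\,\hat s_k\,(\nu/p)^k\le\frac2{1-\lambda},\qquad
 \nu=p(N-K)\,q^{K/2+2K/(1-\lambda)} .
\]
Now
$\nu\ge\xi-2\rho K-\frac52\rho K/(1-\lambda)\ge\lambda+(1-\lambda)/4$.
Hence $(\lambda/\nu)^k\le\lambda/\nu\le4\lambda$, and the claim follows.
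\end{proof}

\section{Estimates for the queue}\label{s:queue}

In this section $m$ is fixed, $t\in(0,1)$ is bounded away from $0$, and
$x_i=\rho k_i$. The implied constants may also depend on $m$ and on the
lower bound for $t$.

\begin{lemma}\label{l:up}
Let $1\le\omega<1/t$ and $(1-\omega t)^3\ge176\,\omega p$. Let
$K=(1-\omega t)^2/(80\rho)$. Then, for all integers
$j,k_1,\dots,k_m\in[0,n]$,
\begin{multline*}
 \log\PP\bigl(\alpha^n=j,\ U^n_1=k_1,\dots,U^n_m=k_m,\ U^n_{m+1}\le K\bigr)\\
 \le\frac1\rho\Bigl(b(c_n,t)+\sum_{i=1}^mg(x_i,t)\Bigr)
 -\Bigl(n-j-\sum_{i=1}^mk_i\Bigr)\log\omega+O(\log n).
\end{multline*}
\end{lemma}

\begin{proof}
For $i\ge0$ let $\lambda_i=t_{\rho i}$, so that
$\lambda_ie^{-\lambda_i}=te^{-t}q^i$. Put
\[
 \eta_i=\frac{44\,\omega p}{(1-\lambda_i)(1-\omega\lambda_i)},\quad
 \ell_i=\lambda_i(1+\eta_i),\quad
 V(r)=\exp\sum_{i<r}\ell_i,\quad z=\frac{te^{-t}}p .
\]
The $\ell_i$ decrease, and $\eta_i\le(1-\omega\lambda_i)/4$ by hypothesis.
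We choose the weights $w_1=1$, $w_k=0$ for $k>n$, and
\[
 w_k=\omega^k\,\mathbf 1(k\le K)+\frac{pt}{en\,\hat s_kz^kV(k)},
 \qquad2\le k\le n .
\]

We first show that for every $i\ge0$
\begin{equation}\label{eq:super}
 \sum_{k\ge1}w_k\hat s_kz^k(1-q^k)\,q^{ki}\,\frac{V(i+k)}{V(i)}\le\ell_i .
\end{equation}
The term $k=1$ equals
$\lambda_i'=pzq^ie^{\ell_i}=\lambda_ie^{\lambda_i\eta_i}$. Therefore
\[
 \ell_i-\lambda_i'\ge\lambda_i\eta_i(1-\lambda_i-\eta_i)
 \ge\frac{33\,\omega p\lambda_i}{1-\omega\lambda_i}.
\]
Moreover, $\lambda_i'\le\lambda_i(1+2\eta_i)$. Hence
$\lambda_i'\le2\lambda_i$ and
$1-\omega\lambda'_i\ge(1-\omega\lambda_i)/2\ge(1-\omega t)/2$. For the
first summands of the $w_k$ we use $1-q^k\le pk$ and
$V(i+k)/V(i)\le e^{k\ell_i}$. By Lemma~\ref{l:small} they contribute at
most
\[
 p\sum_{2\le k\le K}k\,\hat s_k\Bigl(\frac{\omega\lambda'_i}p\Bigr)^k
 \le\frac{32\,\omega p\lambda_i}{1-\omega\lambda_i}.
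\]
For the second summands we use $V(i+k)/V(i)\le V(k)$ and
$q^{ki}\le q^i\le e\lambda_i/t$. They contribute at most $p\lambda_i$.
This proves \eqref{eq:super}.

Next, let $F_N(r)=\sum_{v\le N-r}\hat A_v(r)z^v$. We show by induction on
$N$ that $F_N(r)\le V(r)$ for all $r\ge0$. We have $F_N(0)=1$, and
$F_0(r)=0$ for $r\ge1$. Let $N\ge1$ and $r=i+1\ge1$. Since $\log V$ is
concave,
\[
 V(i+k_1+\dots+k_l)\le V(i)\prod_{h=1}^l\frac{V(i+k_h)}{V(i)} .
\]
Multiply \eqref{eq:rec} by $z^v$, sum over $v\le N-r$, and apply the
induction hypothesis to $F_{N-1}$. The result is that $F_N(r)/V(i)$ is at
most the exponential of the left side of \eqref{eq:super}. So
$F_N(r)\le V(i)e^{\ell_i}=V(r)$. In particular
$\hat A_n(r)z^n\le V(\infty)$, and letting $r\to\infty$ gives
\begin{equation}\label{eq:Ew}
 \EE\,w(\DD(n,p))\le n!\,q^{\binom n2}z^{-n}V(\infty).
\end{equation}

It remains to evaluate these quantities. Compare the sum of the decreasing
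terms $\lambda_i\eta_i$ with an integral, and substitute $\lambda=t_s$.
This gives
\[
 \sum_{i\ge0}\lambda_i\eta_i\le1+44\,\omega\int_0^t
 \frac{d\lambda}{1-\omega\lambda}=O(\log n).
\]
Hence $\log V(k)\le\rho^{-1}\int_0^{\rho k}t_s\,ds+O(\log n)$ for
$k\le\infty$. As $\int_0^\infty t_s\,ds=t-t^2/2$, the logarithm of the
right side of \eqref{eq:Ew} is at most $b(c_n,t)/\rho+O(\log n)$. By
Lemma~\ref{l:sk}, \eqref{eq:g} and \eqref{eq:int},
\[
 \log w_k\ge-g(\rho k,t)/\rho-O(\log n),\qquad2\le k\le n .
\]
This also holds for $k=0,1$ if we put $w_0=1$.

On the event in the statement, at least $n-j-\sum_ik_i$ vertices outside
the $m$ largest components lie in components with sizes in $[2,K]$. So on
this event $w(\DD(n,p))\ge\omega^{n-j-\sum_ik_i}\prod_iw_{k_i}$. Markov's
inequality and \eqref{eq:Ew} complete the proof.
\end{proof}

For the lower bound we take $w_1=1$ and $w_k=0$ for $k\ge2$. We write
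$A^\circ_v(r)$ for the resulting $A_v(r)$. It is the probability that $D$
is acyclic and is served entirely in the busy period started by $r$
waiting vertices.

\begin{lemma}\label{l:ballot}
Let $v,r\ge1$ and $vp\le1-q^{r+v-1}$. Then
$A^\circ_v(r)\ge(1-q^{r+v-1})^v/v$. If $vp<1$, then $\DD(v,p)$ is acyclic
with probability at least $1/v$.
\end{lemma}

\begin{proof}
Let $N=r+v$. Consider integers $e_1,\dots,e_v\in[1,N-1]$ such that
\begin{equation}\label{eq:park}
 \#\{h:e_h\le i\}\le i\qquad\text{for all }i\ge1 .
\end{equation}
List the $r$ waiting vertices first. Then list the vertices $h$ of $D$ by
decreasing $e_h$, breaking ties by label. By \eqref{eq:park}, the position
of $h$ exceeds $N-e_h$. Consider the event that, for every $h$, the last
in-neighbour of $h$ in the list is in position $N-e_h$. It has probability
$\prod_hpq^{e_h-1}$. On this event all arcs point forward and each vertex
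of $D$ has an in-neighbour. So $D$ is acyclic and is reachable from the
waiting vertices. Moreover, the list is the order of service of the
first-come-first-served queue, with ties broken by label. The digraph thus
determines the $e_h$, and these events are disjoint.

Consequently $A^\circ_v(r)$ is at least $(1-q^{N-1})^v$ times the
probability of \eqref{eq:park} for independent geometric variables
conditioned to be at most $N-1$. Their point masses are at most
$p/(1-q^{N-1})\le1/v$. So they stochastically dominate the uniform
distribution on $\{1,\dots,v\}$, and \eqref{eq:park} is an increasing
event. For uniform variables, \eqref{eq:park} says that $(v+1-e_h)_h$ is a
parking function. There are $(v+1)^{v-1}$ of those (Konheim and Weiss
1966), and $(v+1)^{v-1}/v^v\ge1/v$. The second claim follows on letting
$r\to\infty$.
\end{proof}

\begin{lemma}\label{l:low}
Let $m\ge1$ and $k_i^3/n\to\infty$ for $i\le m$. Suppose that
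$t+\sum_{i}\mu(x_i,t)=c_n$, and that $y_i=t-t_{x_i}$ satisfies
$n(1-t)y_i\to\infty$ for each $i$. Let $\mathcal E$ be the event that
$\DD(n,p)$ has $m$ strong components of sizes $k_1,\dots,k_m$ and that all
its other strong components are single vertices. Then
\[
 \log\PP(\mathcal E)\ge\frac1\rho\Bigl(b(c_n,t)+\sum_{i=1}^mg(x_i,t)\Bigr)
 -O(\log n).
\]
\end{lemma}

\begin{proof}
Let $v_i=\lfloor y_i/\rho\rfloor$ and
$v_0=n-\sum_{i\ge1}(k_i+v_i)=t/\rho+O(1)$. Consider an ordered partition
$(W_0,C_1,W_1,\dots,C_m,W_m)$ of the vertices with $|C_i|=k_i$ and
$|W_i|=v_i$. We impose the following independent conditions:
\begin{itemize}
\item each $C_i$ is strongly connected;
\item $W_0$ is acyclic;
\item for $i\ge1$, $W_i$ is acyclic and is reachable from $C_i$ within
$C_i\cup W_i$;
\item no arc leads from a later set to an earlier one.
\end{itemize}
Together they imply $\mathcal E$. The set reachable from
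$C_i\cup\dots\cup C_m$ is $\bigcup_{h\ge i}(C_h\cup W_h)$. So a digraph
satisfies the conditions for at most $m!$ partitions. For large $n$ we
have $v_0p<1$, and Lemma~\ref{l:ballot} gives
\[
 \PP(\mathcal E)\ge\frac{n!\,q^{\binom n2}}{m!}\cdot
 \frac{q^{-\binom{v_0}2}}{v_0\cdot v_0!}\,
 \prod_{i=1}^m\hat s_{k_i}\,\frac{A^\circ_{v_i}(k_i)\,q^{-\binom{v_i}2}}{v_i!}.
\]
Since $1-e^{-x_i-y_i}=y_i/t$, for large $n$
\[
 1-q^{k_i+v_i-1}\ge y_i/t-2\rho\ge y_i\ge v_ip .
\]
Hence Lemma~\ref{l:ballot} also gives
$A^\circ_{v_i}(k_i)\ge(y_i/t)^{v_i}n^{-O(1)}$. By Lemma~\ref{l:sk} and
Stirling's formula, up to an error $O(\rho\log n)$ the quantity
$\rho\log\PP(\mathcal E)$ is at least
\[
 c_n\log c_n-c_n-\frac{c_n^2}2+t-t\log t+\frac{t^2}2
 +\sum_{i=1}^m\Bigl(\gamma(x_i)+y_i+\frac{y_i^2}2-y_i\log t\Bigr).
\]
By \eqref{eq:g}, \eqref{eq:b} and $c_n=t+\sum_i(x_i+y_i)$, this expression
equals $b(c_n,t)+\sum_ig(x_i,t)$.
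\end{proof}

\section{Large deviations for the strong components}\label{s:ld}

\begin{proof}[Proof of Theorem~\ref{t:ld}]
The space is compact, so it suffices to check \eqref{eq:loc}. Let
$\Delta=\{(a,\bu):a+|\bu|\le1\}$. For every $m$ we have
$\alpha^n+\sum_{i\le m}U^n_i\le n+m$. So each point outside $\Delta$ has a
neighbourhood of probability zero for large $n$.

We first note that $I_c$ is continuous on $\Delta$. Put
\[
 G(x,t)=g(x,t)-x\log t=\int_0^x\bigl(\kappa(s)-\mu(s,t)\bigr)\,ds .
\]
This function extends continuously to $t=0$. Since
$\mu(s,t)\le\mu(s,1)=O(\sqrt s)$, we have $G(x,t)=O(x^{3/2})$ uniformly
over $x\le c$ and $t\le1$. Also $u_i\le1/i$ on $\mathbb S_1$. So the
bracket in \eqref{eq:I} equals $-ca\log t$ plus a continuous function of
$(\bu,t)$ on the compact set $\mathbb S_1\times[0,1]$. Its infimum over
$t$ is therefore continuous in $(a,\bu)$.

For the upper bound fix $(a,\bu)\in\Delta$, $t\in(0,1)$ and
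$\omega\in[1,1/t)$. Take any $m$ with $cu_{m+1}<(1-\omega t)^2/80$. Apply
Lemma~\ref{l:up} to a small neighbourhood of $(a,\bu)$, summing over the
polynomially many values of $j,k_1,\dots,k_m$. This bounds the left side
of \eqref{eq:loc} by
\[
 \frac1c\Bigl(b(c,t)+\sum_{i\le m}g(cu_i,t)\Bigr)
 -\Bigl(1-a-\sum_{i\le m}u_i\Bigr)\log\omega .
\]
Let $m\to\infty$, then let $\omega\uparrow1/t$, and take the infimum over
$t$. The result is $-I_c(a,\bu)$.

For the lower bound, call $(a,\bu)$ regular if $\bu$ has a finite positive
number of non-zero entries, $a=1-|\bu|>0$, and $1+\sum_i\mu(cu_i,1)>c$. At
a regular point, \eqref{eq:bal} has a unique root $t\in(0,1)$, because its
left side increases strictly from $c|\bu|<c$. For the non-zero $u_i$ put
$k_i=\lfloor nu_i\rfloor$. The root of the balance equation in
Lemma~\ref{l:low} then tends to $t$. On $\mathcal E$ we have
$\alpha^n=n-\sum_ik_i+m$. So that lemma gives the lower bound in
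\eqref{eq:loc} at regular points.

By continuity of $I_c$, it remains to show that regular points are dense
in $\Delta$. Approximate a given point by one with finitely many non-zero
entries, $a>0$ and $a+|\bu|<1$. Then add $L$ entries equal to
$(1-a-|\bu|)/L$. As $L\to\infty$ the resulting points converge to
$(a,\bu)$. They are eventually regular, because $\mu(x,1)\sim\sqrt{2x}$ as
$x\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ld}]
We use the contraction principle. Part 1 holds because $I_c$ is
non-increasing in $a$ on $\Delta$. By Lemma~\ref{l:fun}, $G(\cdot,t)$ is
convex and vanishes at $0$ together with its derivative. Hence
$\sum_iG(cu_i,t)\le G(c(1-a),t)$ on $\Delta$, which gives part 2.

In part 3, $I^1_c(0)=-b(c,\min(c,1))/c$ by Lemma~\ref{l:fun}. Suppose that
$u_1=u>0$ and $|\bu|=\sigma$. Convexity gives, for every $t$,
\[
 \sum_ig(cu_i,t)\le\lfloor\sigma/u\rfloor\,g(cu,t)
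 +g\bigl(c(\sigma-u\lfloor\sigma/u\rfloor),t\bigr).
\]
This proves the formula for $I^1_c(u)$.

Let $H(u,v)$ be the value of $I^U_c$ at the sequence with entries $u$ and
$v$ and all other entries zero. By superadditivity of $g(\cdot,t)$,
\begin{equation}\label{eq:merge}
 I^U_c(\bu)\ge H(u_1,|\bu|-u_1).
\end{equation}
From the definition of $t_x$, the inequality $u\ge u_c$ is equivalent to
$1+\mu(cu,1)\ge c$.

Let $u\ge u_c$ and $0<v<1-u$. Then the infimum defining $H(u,v)$ is
attained at the unique root $t\in(0,1)$ of $t+\mu(cu,t)+\mu(cv,t)=c$. So
\[
 \partial_vH(u,v)=-\kappa(cv)-\log t_{cv}.
\]
Put $\vartheta=\vartheta(cv)$ and $t^*=\vartheta/(e^\vartheta-1)$. Direct
substitution shows that $t^*_{cv}=t^*e^{-\vartheta}$. Hence
$\mu(cv,t^*)=\vartheta$ and $\kappa(cv)+\log t^*_{cv}=0$. Suppose that
$\partial_vH\le0$. Then $t\ge t^*$. By part 1 of Lemma~\ref{l:fun},
$\mu(cu,t^*)\ge\mu(cu,1)-(1-t^*)$, and
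\[
 c\ge t^*+\vartheta+\mu(cu,t^*)\ge2t^*+\vartheta-1+\mu(cu,1)
 >1+\mu(cu,1)\ge c .
\]
Here we used $2t^*+\vartheta=\vartheta\coth(\vartheta/2)>2$. This
contradiction shows that the continuous function $H(u,\cdot)$ is strictly
increasing. With \eqref{eq:merge} this proves the claim for $u\ge u_c$.
Taking $u=0$ and using superadditivity once more, we also obtain
\begin{equation}\label{eq:pos}
 I^1_c(v)\ge H(0,v)>0\qquad\text{for }c\le1,\ v>0 .
\end{equation}

Finally, let $0<u<u_c$. For small $v\ge0$ we have
$1+\mu(cu,1)+\mu(cv,1)<c$, so the infimum defining $H(u,v)$ is the value
at $t=1$. Thus $H(u,v)=H(u,0)-g(cv,1)/c$. For $v>0$ this is smaller than
$H(u,0)$, by part 2 of Lemma~\ref{l:fun}.
\end{proof}

\section{The critical random digraph}\label{s:crit}

We have $f(u,\tau)=\int_0^u\bigl(\sqrt{\tau^2+2s}-\frac32\sqrt s\bigr)ds$.
So $f(\cdot,\tau)$ is concave, and
\begin{equation}\label{eq:f}
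 \tau u-u^{3/2}\le f(u,\tau)\le u\sqrt{\tau^2+2u}.
\end{equation}
Let $\bu$ have finitely many non-zero entries. The derivative of
$h_\theta(\tau)+\sum_if(u_i,\tau)$ in $\tau$ is
$\tau\bigl(\Lambda(\tau)-\theta\bigr)$, where
\[
 \Lambda(\tau)=\sum_i\bigl(\sqrt{\tau^2+2u_i}-\tau\bigr)-\tau
\]
is strictly decreasing. If $\sum_i\sqrt{2u_i}>\theta$, then the supremum
defining $J_\theta(\bu)$ is attained at the unique root $\tau>0$ of
$\Lambda(\tau)=\theta$.

\begin{lemma}\label{l:J1}
If $u\ge(\theta^+)^2/2$, then $\inf\{J_\theta(\bu):u_1=u\}$ equals the
right side of \eqref{eq:J1}.
\end{lemma}

\begin{proof}
By subadditivity of $f(\cdot,\tau)$ we may merge all entries after the
first into one entry $v$. For $v>0$, the derivative of $J_\theta$ in $v$
is $\sqrt{\tau^2+2v}-\frac32\sqrt v$, where $\Lambda(\tau)=\theta$. It is
positive unless $\tau\le\sqrt v/2$. In that case we would have
\[
 \theta\ge\Lambda(\sqrt v/2)=\sqrt{v/4+2u}>\theta^+,
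\]
which is impossible. Since $J_\theta$ is lower semicontinuous in $v$, the
choice $v=0$ is optimal. For $v=0$ the supremum is the value at
$\tau=(\sqrt{\theta^2+6u}-2\theta)/3\ge0$. Substituting it gives
\eqref{eq:J1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:md}]
We have $c_n=1+\theta\delta+o(\delta)$, $\rho n\to1$ and
$\log n=o(n\delta^3)$. We check \eqref{eq:loc} and then exponential
tightness.

For the upper bound fix $\bu$, and take $\tau>0$ and $m$ with
$u_{m+1}<\tau^2/100$. Lemma~\ref{l:up} applies for large $n$ with
$\omega=1$ and $t=1-\tau\delta$. By part 3 of Lemma~\ref{l:fun}, the left
side of \eqref{eq:loc} is at most
\[
 -h_\theta(\tau)-\sum_{i\le m}f(u_i,\tau).
\]
If $|\bu|<\infty$, every $\tau>0$ is allowed for large $m$. Letting
$m\to\infty$ and optimising over $\tau$ gives $-J_\theta(\bu)$. If
$|\bu|=\infty$, take $\tau^2>100u_1$. Then the bound tends to $-\infty$ as
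$m\to\infty$, by \eqref{eq:f}.

For the lower bound let $|\bu|<\infty$ and let $O$ be a neighbourhood of
$\bu$. Form $\bu'$ by keeping the non-zero entries among $u_1,\dots,u_l$
and adding $L=\lceil(|\theta|+1)\varepsilon^{-1/2}\rceil$ entries equal to
$\varepsilon$. Then $\bu'\in O$ if $l$ is large and $\varepsilon$ is
small. We have $\sum_i\sqrt{2u_i'}>\theta$, so the equation
$\Lambda(\tau)=\theta$ for $\bu'$ has a root $\tau'>0$. For fixed $l$ this
root stays bounded as $\varepsilon\to0$.

For the non-zero $u'_i$ put $k_i=\lfloor u'_in\delta^2\rfloor$. By parts 1
and 3 of Lemma~\ref{l:fun}, the balance equation in Lemma~\ref{l:low} has
a root $t=1-\tau'\delta+o(\delta)$, and the $y_i$ are of order $\delta$.
Since $n\delta^3\to\infty$, the hypotheses of that lemma hold. Together
with \eqref{eq:f}, it gives
\begin{align*}
 \liminf_{n\to\infty}\frac{\log\PP(U^n/(n\delta^2)\in O)}{n\delta^3}
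 &\ge-h_\theta(\tau')-\sum_if(u_i',\tau')\\
 &\ge-J_\theta(\bu)-\sum_{i>l}u_i^{3/2}
 -L\varepsilon\sqrt{\tau'^{\,2}+2\varepsilon}.
\end{align*}
Let $\varepsilon\to0$ and then $l\to\infty$. This proves \eqref{eq:loc}.
In particular, the upper bound holds for compact sets.

The sets $\{u_1\le B\}$ are compact in $\mathbb S$. Suppose that
exponential tightness fails. Then there are a constant $C$ and, along a
subsequence, integers $k_n\le n$ such that
\begin{equation}\label{eq:contra}
 \frac{k_n}{n\delta^2}\to\infty,\qquad
 \PP(U^n_1=k_n)\ge e^{-Cn\delta^3}.
\end{equation}
We may assume that $k_n/n$ converges. If the limit is positive, then
Corollary~\ref{c:ld} and \eqref{eq:pos} show that the probability in
\eqref{eq:contra} decays exponentially in $n$. This is a contradiction,
since $\delta\to0$. If the limit is zero, put $\delta'=\sqrt{k_n/n}$. This
sequence satisfies the hypotheses of the theorem with $\theta=0$. The
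upper bound for the compact set $\{u_1=1\}$ and Lemma~\ref{l:J1} give
\[
 \log\PP(U^n_1=k_n)\le-\bigl(4\sqrt6/9-1+o(1)\bigr)\,n\delta'^{\,3}.
\]
As $4\sqrt6>9$ and $\delta'/\delta\to\infty$, this again contradicts
\eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:md}]
The LDP follows from the contraction principle. We have
$J^1_\theta(0)=\sup_{\tau>0}h_\theta(\tau)=(\theta^+)^3/6$, and
\eqref{eq:J1} is Lemma~\ref{l:J1}. For the last statement take
$\delta=\sqrt{k/n}$, so that $\theta=0$. The function
$J^1_0(u)=(4\sqrt6/9-1)u^{3/2}$ has the same infimum over $[1,\infty)$ as
over $(1,\infty)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andreis, L., Bet, G. and Phalempin, M. (2023). An alternative
approach to large deviations for the almost-critical Erd\H os--R\'enyi
random graph. arXiv:2312.16941.
\item Andreis, L., K\"onig, W. and Patterson, R. (2021). A
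large-deviations principle for all the cluster sizes of a sparse
Erd\H os--R\'enyi graph. \emph{Random Structures Algorithms} 59.
\item Bhamidi, S., Budhiraja, A., Dupuis, P. and Wu, R. (2022). Rare event
asymptotics for exploration processes for random graphs. \emph{Ann. Appl.
Probab.} 32.
\item Coulson, M. (2022). The critical window in random digraphs.
\emph{Combin. Probab. Comput.} 31.
\item Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques
and Applications}, 2nd ed. Springer.
\item Dovgal, S., de Panafieu, \'E., Ralaivaosaona, D., Rasendrahasina, V.
and Wagner, S. (2024). The birth of the strong components. \emph{Random
Structures Algorithms} 64.
\item Gessel, I. (1996). Counting acyclic digraphs by sources and sinks.
\emph{Discrete Math.} 160.
\item Goldschmidt, C. and Stephenson, R. (2023). The scaling limit of a
critical random directed graph. \emph{Ann. Appl. Probab.} 33.
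\item Kahn, A. B. (1962). Topological sorting of large networks.
\emph{Comm. ACM} 5.
\item Karp, R. (1990). The transitive closure of a random digraph.
\emph{Random Structures Algorithms} 1.
\item Konheim, A. and Weiss, B. (1966). An occupancy discipline and
applications. \emph{SIAM J. Appl. Math.} 14.
\item {\L}uczak, T. (1990). The phase transition in the evolution of
random digraphs. \emph{J. Graph Theory} 14.
\item {\L}uczak, T. and Seierstad, T. (2009). The critical behavior of
random digraphs. \emph{Random Structures Algorithms} 35.
\item O'Connell, N. (1998). Some large deviation results for sparse random
graphs. \emph{Probab. Theory Related Fields} 110.
\item P\'erez-Gim\'enez, X. and Wormald, N. (2013). Asymptotic enumeration
of strongly connected digraphs by vertices and edges. \emph{Random
Structures Algorithms} 43.
\item Pittel, B. (2013). Counting strongly-connected, moderately sparse
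directed graphs. \emph{Random Structures Algorithms} 43.
\item Pittel, B. and Poole, D. (2016). Asymptotic distribution of the
numbers of vertices and arcs of the giant strong component in sparse
random digraphs. \emph{Random Structures Algorithms} 49.
\item Puhalskii, A. (2005). Stochastic processes in random graphs.
\emph{Ann. Probab.} 33.
\item Robinson, R. W. (1973). Counting labeled acyclic digraphs. In
\emph{New Directions in the Theory of Graphs}. Academic Press.
\item Sun, W. (2023). A conditional compound Poisson process approach to
the sparse Erd\H os--R\'enyi random graphs: moderate deviations.
arXiv:2310.06348.
\end{list}
\end{document}
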